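# THE SEMIANALYTIC LOCUS OF A RIGID SUBANALYTIC SET

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $K$ be an algebraically closed field of characteristic zero, complete for a non-trivial non-archimedean norm, and let $\Sigma$ be a subanalytic subset of a rigid analytic variety over $K$. We show that the points at which $\Sigma$ fails to be semianalytic form a subanalytic set, of dimension at most $\dim\Sigma-2$. This is the rigid analytic form of Pawłucki's theorem. The proof combines a separation procedure by blowing up with Gabrielov's rank theorem for families.

## 0. Introduction

Throughout, $K$ is as in the abstract, $R$ is its valuation ring and $\wp$ the maximal ideal of $R$. Topological terms refer to the canonical topology, given on $R^n$ by the maximum norm. A *ball* is a closed ball with radius in $|K^*|$. It is an affinoid variety; see [**BGR**] for the basic theory.

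A subset of an affinoid variety is *globally semianalytic* if it is a Boolean combination of sets $\{|f|\le |g|\}$ with $f,g$ analytic. A subset of $R^n$ is *subanalytic* if it is the projection of a globally semianalytic subset of some $R^{n+s}$. Closed immersions and admissible coverings extend this notion to rigid analytic varieties. We say that $\Sigma$ is *semianalytic at* $x$ if it is globally semianalytic in some affinoid neighbourhood of $x$. The points where this fails form a closed set, denoted $N(\Sigma)$.

The two classes share many properties. Both are stable under complement and closure. For subanalytic sets this is due to LIPSHITZ and ROBINSON [**LR 2**]. The closure of a semianalytic set was treated by SCHOUTENS [**Sch 2**] and, as reported there, by HUBER. The classes are compared in the plane in [**Sch 1**] and [**Mar**]. In dimension three they differ even as germs, and one would like to know where. Over the reals this was asked by HIRONAKA and ŁOJASIEWICZ, and the answer is one of the deepest results of the theory.

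**Theorem** (PAWŁUCKI [**Paw**]). *If $\Sigma$ is a real subanalytic set, then the points at which it is not semianalytic form a subanalytic set of dimension at most $\dim\Sigma-2$.*

A second proof was given by BELOTTO DA SILVA, CURMI and ROND [**BCR 2**]. To our knowledge no non-archimedean version was known. We obtain one in **(5.2)** and **(5.3)**.

**Main Theorem.** *Let $\Sigma$ be a subanalytic subset of a rigid analytic variety $X$. Then $N(\Sigma)$ is subanalytic, and it is empty or has dimension at most $\dim \Sigma-2$.*

*If $X=R^n$, there exist $\kappa>0$ and $\alpha\in\mathbb N$ such that, for each $x\notin N(\Sigma)$, the set $\Sigma$ is globally semianalytic in every ball around $x$ of radius at most $\kappa\, d(x,N(\Sigma))^{\alpha}$.*

Here $d(x,\emptyset)=1$. Since $R^n$ is not compact, the last assertion has content even when $N(\Sigma)$ is empty.

The real argument does not carry over. Over the reals, connected components of semianalytic sets are semianalytic, so the problem becomes one of placing $\Sigma$ and its successive boundaries in analytic sets of the right dimension. Here this is not enough. Let $f\in K\langle w\rangle$ have norm at most one and be transcendental over $K(w)$, and put

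$$(1)\qquad \Sigma=\{\,(x,y,z)\in R^3 \mid x\neq 0,\ |y|\le|x|,\ |z-xf(y/x)|<|x|^2\,\}.$$

This set is open and its boundary is the origin, yet it is not semianalytic there; see **(2.4)**. The obstruction appears only after blowing up. In general it may lie arbitrarily deep, and the main difficulty is to bound the necessary blowing up independently of the point.

The first section contains some finiteness lemmas. In the second we prove a version with parameters of the closure theorem of [**Sch 2**]. In the third we construct analytic sets containing given subanalytic sets, uniformly in families. That section follows the method of [**BCR 2**] and rests on the form of GABRIELOV's rank theorem [**Gab**] proved in [**BCR 1**]; it is where characteristic zero is essential. The last two sections contain the new separation procedure and the proof of the Main Theorem.

**0.1. Preliminaries.** A subset of $K^n$ or $\mathbb P^m$ is subanalytic if its traces on the standard unit polydiscs covering $(\mathbb P^1)^n$ or $\mathbb P^m$ are. A *constructible* set is a Boolean combination of closed analytic subsets. Fibres are denoted by subscripts. The dimension of a subanalytic set is the largest $d$ such that some coordinate projection to $R^d$ has interior points, and $\dim\emptyset=-1$. We use the following known facts.

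(A) Subanalytic sets are stable under Boolean operations, products and projections [**LR 2**]. Hence any set defined from them by a first order formula is subanalytic.

(B) The dimension of a finite union is the largest of the dimensions, and $\dim(\operatorname{cl}(\Sigma)\setminus\Sigma)<\dim\Sigma$ for $\Sigma\neq\emptyset$. If a surjective subanalytic map has all fibres of dimension $e$, the dimensions of source and target differ by $e$. A non-empty open subanalytic subset of an irreducible affinoid variety $Y$ has the Krull dimension of $Y$. Sets of dimension zero are finite, and the finite fibres of a subanalytic map have bounded cardinality. See [**LR 1**] and [**LR 3**].

(C) Let $\Omega\subset R^n$ be closed and subanalytic, and let $\theta_1,\theta_2\colon\Omega\to|K|$ be continuous subanalytic functions. If $\theta_2$ vanishes wherever $\theta_1$ does, then $\theta_2^\alpha\le\kappa\,\theta_1$ for some $\alpha,\kappa$ [**Lip**, §5]. In particular, continuous subanalytic images of $\Omega$ are closed. So closure commutes with projections of subanalytic sets along polydiscs and projective spaces.

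(D) If $Y,Y_0$ are closed analytic, then $\operatorname{cl}(Y\setminus Y_0)$ is the union of the irreducible components of $Y$ not contained in $Y_0$ [**Sch 2**, Corollary 2.2].

(E) Algebraically closed non-trivially valued fields admit Quantifier Elimination [**Wei**].

By (B), (D) and the constant rank theorem, an analytic map of generic rank $r$ on an irreducible affinoid variety sends every non-empty open subanalytic set to a set of dimension $r$. If the variety is smooth, the locus where the rank is less than $r$ has an image of dimension less than $r$.

A subset of $B\times R^m$, with $B$ a ball, is *semialgebraic over* $B$ if it is a Boolean combination of sets $\{|f|\le|g|\}$ with $f,g\in\mathcal O(B)[\xi]$. A set is *semialgebraic over* $x$ if this holds for its trace over some ball around $x$. Projective variables are treated chart by chart. By (E), these classes are stable under quantification over $\xi$.

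Such a set is open away from the zeros of its non-zero defining functions. So if it has no interior, it lies in the zero set of a non-zero element of $\mathcal O(B)[\xi]$. The same argument on each component shows that a globally semianalytic set has the dimension of its Zariski closure.

## 1. Finiteness Lemmas

A *box* is a finite product $U\subset R^s$ of copies of $R$ and $\wp$. It is open and closed. For $C\subset R^n\times R^s$ we write $C|_U=C\cap(R^n\times U)$.

**1.1. Lemma.** *Every subanalytic set $\Sigma\subset R^n$ is the projection of some $C|_U$, with $C$ constructible and $U$ a box. If $\Sigma$ is closed, $C$ can be taken closed analytic. If $\Sigma\subset B\times R^m$ is semialgebraic over $B$, both assertions hold with $C$ defined by elements of $\mathcal O(B)[\xi,\nu]$.*

We call $(C,U)$ a *presentation* of $\Sigma$.

*Proof.* The condition $|f|\le|g|$ says that $f=\nu g$ for some $\nu\in R$. The condition $|f|<|g|$ says that $g\ne0$ and $f=\nu g$ for some $\nu\in\wp$. Using a new variable for each inequality gives $C$ and $U$.

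If $\Sigma$ is closed, we may replace $C$ by its closure, by (C). By (D), the closure of $\mathrm V(J)\setminus \mathrm V(f)$ is $\mathrm V(J:f^\infty)$. This saturation commutes with the flat extension $\mathcal O(B)[\xi,\nu]\to\mathcal O(B)\langle\xi,\nu\rangle$. ∎

**1.2. Lemma.** *Let $\Sigma\subset R^d\times R^n$ be subanalytic. Then $\operatorname{cl}(\Sigma_b)=\operatorname{cl}(\Sigma)_b$ for all $b$ outside a subanalytic set of dimension less than $d$.*

*Proof.* We may assume that $\Sigma$ is presented by $C=Y\setminus Y_0$, with $Y$ irreducible of dimension $m$ and $Y_0\subsetneq Y$. By (B), the $b$ for which $(Y_0)_b$ is non-empty of dimension at least $m-d$ form a set of dimension less than $d$. Every component of $Y_b$ has dimension at least $m-d$, so for the other $b$ none of them lies in $Y_0$. Then $C_b$ is dense in $Y_b$, and we conclude by (C). ∎

**1.3. Lemma.** *Let $\mathcal P\subset R^n$ be subanalytic and let $E_1\subset E_2\subset\cdots$ be constructible subsets of $R^n$. There exist $k$ and a subanalytic $\mathcal P_0\subset \mathcal P$ such that $\mathcal P\subset\mathcal P_0\cup E_k$ and $\mathcal P_0\setminus\bigcup_jE_j$ is dense in $\mathcal P_0$.*

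*Proof.* Pulling back to a presentation, we may assume $\mathcal P=C|_U$. By Noetherian induction we may take $C=Y\setminus Y_0$ with $Y$ irreducible, and we are free to enlarge $Y_0\subsetneq Y$.

If some $E_j\cap Y$ is Zariski dense in $Y$, it contains $Y\setminus Y_0$ for suitable $Y_0$, and we take $\mathcal P_0=\emptyset$. Otherwise each $E_j\cap Y$ is nowhere dense in $Y$ by (D). Baire's theorem then allows $\mathcal P_0=\mathcal P$. ∎

**1.4. Lemma.** *For each subanalytic family of closed analytic subsets of $R^n$ there is a number $q$ such that any intersection of members equals the intersection of at most $q$ of those members.*

*Proof.* We first bound the number of $e$-dimensional components of a member $Y$. Their union $Y^e$ is the closure of the set of points of local dimension $e$, so it varies in a subanalytic family. Since the residue field is infinite, Noether normalization gives a linear map $R^n\to R^e$ which is finite on $Y^e$. A general fibre meets all components of $Y^e$, in distinct points. By (B) these finite fibres have bounded cardinality.

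Now let $Y_\infty$ be an intersection of members. Suppose that $Y$ is an intersection of boundedly many of them and $\dim(Y\setminus Y_\infty)\le e$. Then $Y$ also belongs to a fixed subanalytic family, so it has boundedly many components of dimension $e$. Each of these which is not in $Y_\infty$ is cut down by one further member. This lowers $e$, and after $n+1$ steps we reach $Y_\infty$. ∎

## 2. Closure with Parameters

If $v$ is a group of coordinates, $\operatorname{cl}_v(\Sigma)$ denotes the union of the closures of the fibres of $v$ on $\Sigma$.

**2.1. Proposition.** *Let $C\subset R^n\times K^m$ be a Boolean combination of zero sets of elements of $\mathcal B=\mathcal O(R^n)[\xi]$. Then so is $\operatorname{cl}_v(C)$.*

*Proof.* We may assume $C=\mathrm V(J)\setminus\mathrm V(f)$. Let $u=(u_1,\dots,u_r)$ be increments of the coordinates not in $v$. Expansion at a variable point $p$ turns $f$ and the generators of $J$ into elements of $\mathcal B[[u]]$. By (D) and faithful flatness of completion, $p\in\operatorname{cl}_v(C)$ if and only if

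$$(1)\qquad f_p\notin\operatorname{rad}(J_p)\quad\text{in } K[[u]].$$

We show that (1) is a constructible condition on the $K$-point $p$, for any Noetherian $K$-algebra $\mathcal B$ and any $f,J$ in $\mathcal B[[u]]$. We use induction on $r$, the case $r=0$ being clear. By Noetherian induction we may assume that $\mathcal B$ is a domain, and we may invert any non-zero element. If $J=0$, then either $f=0$ or, after inverting a coefficient, $f_p\neq0$ for all $p$.

Otherwise, after a linear change of $u$ and a localization, Weierstrass preparation replaces one generator of $J$ by a Weierstrass polynomial $G$ in $u_r$. Division by $G$ turns $f$ and the other generators into polynomials in $u_r$. Put $u'=(u_1,\dots,u_{r-1})$. Since $K[[u]]/(G_p)=K[[u']][u_r]/(G_p)$, condition (1) says that $\mathrm V(J_p)\setminus\mathrm V(f_p)$ has non-empty image in $\operatorname{Spec}K[[u']]$. By elimination theory, this image is a finite union of locally closed sets given by universal polynomials in the coefficients. So (1) is a finite disjunction of conditions of the same form in $u'$. ∎

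**2.2. Corollary.** *If $\Sigma$ is semialgebraic over a ball $B$, then so is $\operatorname{cl}_v(\Sigma)$.*

*Proof.* Take a presentation as in the last part of **(1.1)**. By (C), $\operatorname{cl}_v(\Sigma)$ is the projection of $\operatorname{cl}_v(C)|_U$. Apply **(2.1)** and (E). ∎

*Remark.* Without $v$ and $\xi$, this is the closure theorem of [**Sch 2**]; see also [**LR 4**].

For a closed subanalytic $\Omega\subset R^n$, define its *tube* by

$$\Omega^+=\{\,(a,t)\in R^n\times R\mid |a-a'|<|t|\text{ for some }a'\in\Omega\,\}.$$

It is open and closed in $\{t\ne0\}$.

**2.3. Lemma.** *If $\Omega^+$ is globally semianalytic in a ball $B\times D$ around $(x,0)$, then $\Omega$ is globally semianalytic in $B$. Conversely, if $\Omega$ is semianalytic at $x$, then $\Omega^+$ is semianalytic at $(x,0)$.*

*Proof.* The first assertion follows from **(2.2)**, since $\Omega\times\{0\}=\operatorname{cl}(\Omega^+)\cap\{t=0\}$.

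For the second we may assume $x\in\Omega$. On a ball $B$ around $x$, present $\Omega$ by equations $\Phi(a,\nu)=0$, polynomial in $\nu\in U$. By (C), we have $d(a,\Omega\cap B)^\alpha\le\kappa|\Phi(a,\nu)|$ on $B\times U$. Hence, for $a\in B$ and small $t\neq0$, the point $(a,t)$ lies in $\Omega^+$ if and only if

$$|\Phi(a+tu,\nu)|\le|t|^{\alpha+1}\quad\text{for some }u\in\wp^n,\ \nu\in U.$$

For small $t$ we may replace $\Phi(a+tu,\nu)$ by its Taylor polynomial of degree $\alpha+1$ in $tu$. Now (E) eliminates $u$ and $\nu$. ∎

**2.4. Example.** Suppose that the set (1) of the Introduction were semianalytic at the origin. Then $\{(x,w,\zeta)\in R^3\mid (x,xw,x\zeta)\in\Sigma\}$ would be semialgebraic over $x=0$, and by **(2.2)** so would its closure. But this closure meets $x=0$ in the graph of $f$, which is not semialgebraic.

## 3. Analytic Relations in Families

A *family* of tuples of analytic functions consists of a subanalytic set $W$ and, for each $w\in W$, a ball $B_w$ and a tuple $g_w$ in $\mathcal O(B_w)$, such that $\{(w,a,g_w(a))\mid a\in B_w\}$ is subanalytic. By (A), the following operations produce families from families:

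- finite unions and restriction to smaller balls;
- composition with affine maps;
- derivatives of bounded order;
- polynomials of bounded degree in boundedly many members.

Multiplying an entry by a non-zero constant will never matter, so we may assume that values and parameters lie in $R$.

Let $\phi=(\phi_1,\dots,\phi_n)$ be power series in $u$, without constant term, over a field $\mathcal K$ of characteristic zero. The *generic rank* of $\phi$ is the rank of its Jacobian matrix. Its *formal rank* is the dimension of $\mathcal K[[x]]/\ker\phi$, where $\ker\phi$ is the ideal of formal relations. The formal rank is at least the generic rank.

**3.1. Theorem** ([**BCR 1**, Theorem 1.1, Corollary 1.2, Remark 1.3]). *Let $\mathcal K\{\!\{x\}\!\}$ denote either of the following rings, in characteristic zero.*

(a) *The convergent series over a complete valued field $\mathcal K$.*

(b) *The Eisenstein series $\bigcup\mathcal O_f[[x]][c]$. Here $\mathcal O$ is a unique factorization domain containing an uncountable field, $\mathcal K$ is the algebraic closure of its fraction field, and the union is over all $0\neq f\in\mathcal O$ and $c\in\mathcal K$.*

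*These rings admit Weierstrass preparation. If the $\phi_i$ lie in $\mathcal K\{\!\{u\}\!\}$ and the generic and formal ranks of $\phi$ agree, then $\ker\phi$ is generated by elements of $\mathcal K\{\!\{x\}\!\}$.*

Let $Z=\operatorname{Sp}\mathcal B$, with $\mathcal B$ an affinoid domain having fraction field $L$. Call $\sum a_\beta x^\beta\in L[[x]]$ *bounded* if, for some $0\ne h\in\mathcal B$, all $h^{|\beta|+1}a_\beta$ lie in the ring $\mathcal B^\circ$ of power-bounded elements. Fix $\lambda\in K$ with $0<|\lambda|<1$. For such a series $F$ we have $h\,F(\lambda hx)\in\mathcal B\langle x\rangle$. Hence its specializations $F_z$, for $h(z)\ne0$, converge and form a family.

**3.2. Lemma.** *Let $\phi$ be an $n$-tuple of bounded series, without constant terms and of generic rank $e$. Then one of the following holds.*

(a) *For all $z$ outside countably many proper closed analytic subsets of $Z$, the formal rank of $\phi_z$ exceeds $e$.*

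(b) *After a linear change of $x$ over $K$, the ideal $\ker\phi$ contains bounded Weierstrass polynomials $F_j\in L[[x_1,\dots,x_e]][x_j]$, for $j=e+1,\dots,n$.*

*Proof.* Write $\mathfrak m=(x)$ and $\mathfrak n=(u)$. By Chevalley's lemma, the Hilbert–Samuel function of $L[[x]]/\ker\phi$ at $k$ is the limit in $l$ of

$$\dim_L L[[x]]/(\phi^{-1}(\mathfrak n^l)+\mathfrak m^k).$$

Each of these numbers is the difference of the ranks of two finite matrices. So, outside countably many proper closed analytic subsets, $\phi_z$ has the same formal rank as $\phi$. If this rank exceeds $e$, we have (a).

Suppose it equals $e$. After a general linear change over $K$, the ring $L[[x]]/\ker\phi$ is finite over $L[[x_1,\dots,x_e]]$, and $(\phi_1,\dots,\phi_e)$ has generic rank $e$. The relations of $(\phi_1,\dots,\phi_e,\phi_j)$ then form a prime ideal of height one, generated by a Weierstrass polynomial $F_j$. It also generates the relations over any extension of $L$, as one sees by expanding coefficients in a basis over $L$. By **(3.1)** and Weierstrass preparation, $F_j$ belongs to every ring of type (a) or (b) in which $\phi$ is defined.

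Apply this first to the Eisenstein series over a Noether normalization $\mathcal O$ of $\mathcal B$. It shows that the coefficients $a_\beta$ of $F_j$ lie in $\mathcal B[1/f]$ for a single $f\ne0$.

Next apply it to the completions of $L$ at the finitely many height one primes of the normalization of $\mathcal B$ which contain $f$. The pole orders of the $a_\beta$ grow at most linearly in $|\beta|$. Hence $h^{|\beta|+1}a_\beta\in\mathcal B$ for some $h\neq0$.

Finally, the supremum norm on $\mathcal B$ is the maximum of the finitely many extensions to $L$ of the Gauss norm of $\mathcal O$. The series $F_j$ converges for each of them. Multiplying $h$ by a small constant, we find that $F_j$ is bounded. ∎

Let $\mathcal A\subset W\times R^n$ be subanalytic, with $\dim\mathcal A_w\le e<n$ for all $w$. We say that some analytic germs at the origin *almost cover* $\mathcal A_w$ if, in a small ball, the part of $\mathcal A_w$ outside them has dimension less than $e$. Call $w$ *regular* if $\mathcal A_w$ is almost covered by a germ of dimension at most $e$.

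**3.3. Proposition.** *There exist a subanalytic set $W_0\subset W$ and a family $\mathcal F$ of $(n-e)$-tuples, defined on balls around the origin, with the following properties.*

(i) *$W_0$ lies in the closure of the set of non-regular parameters.*

(ii) *The entries of the $F\in\mathcal F$ have bounded order at the origin, and $\mathrm V(F)$ has dimension $e$ there.*

(iii) *For $w\notin W_0$, the set $\mathcal A_w$ is almost covered by finitely many $\mathrm V(F)$ with $F\in\mathcal F$.*

*Proof.* The case $e=0$ is trivial. We use induction on $\dim W$, so we may set aside any subanalytic subset of $W$ of smaller dimension.

By **(1.1)** and resolution of singularities [**Tem**], $\mathcal A$ is a finite union of images of sets $U\setminus Y_0$ under analytic maps $(\omega,\psi)$. Here $Y$ is a smooth connected affinoid variety, $Y_0\subsetneq Y$ is closed analytic, $U\subset Y$ is the non-empty preimage of a box, and $\omega$ is the parameter component. We treat these finitely many maps separately.

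Let $r\le\dim W$ be the generic rank of $\omega$. Let $Y_1$ be the union of $Y_0$ with the loci where $\omega$ or $(\omega,\psi)$ drops rank. Call $z\in Y$ *ordinary* if $\omega$ has rank $r$ at $z$ and the germ of the fibre $Y_{\omega(z)}$ at $z$ is not contained in $Y_1$. The non-ordinary points have an image of dimension less than $r$, by (0.1) and the dimension count in **(1.2)**. We set this image aside.

Outside $Y_1$, the restriction of $\psi$ to the fibres of $\omega$ has constant rank, at most $e$. If this rank is less than $e$, then $\psi(U_w)$ has dimension less than $e$ for the remaining $w$, and we discard $Y$. So assume it is $e$.

Let $Z=\operatorname{Sp}\mathcal B$ be an irreducible closed subvariety of $\psi^{-1}(0)$ containing an ordinary point. Embed $Y$ in a polydisc. Near that point the fibres of $\omega$ are cut out by equations with a non-zero Jacobian minor $\delta$. We scale these equations to have norm at most one. The implicit function theorem parametrizes the fibre through the variable point $z\in Z$ by series $\eta(u)$ over $\mathcal B[1/\delta]$. Substituting $\delta^2u$ for the free increments, and $\delta$ times new unknowns for the others, shows that $\eta(\delta^2u)$ has coefficients in $\mathcal B^\circ$. So $\phi=\psi\circ\eta$ is bounded. It has generic rank $e$, and the points of a dense Zariski open subset of $Z$ are ordinary. We apply **(3.2)**.

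*Case* (a). For a dense set of $z\in Z\cap U$, the point $z$ is ordinary and $\phi_z$ has formal rank greater than $e$. Then $w=\omega(z)$ is not regular. Indeed, the preimage under $\phi_z$ of a set of dimension less than $e$ is nowhere dense. So a germ almost covering $\mathcal A_w$ would contain the image of $\phi_z$, and could not have dimension at most $e$. We put $\omega(Z\cap U)\cap W$ into $W_0$.

*Case* (b). For $z$ in a dense Zariski open subset of $Z$, the tuple $F_z$ vanishes on the image of the germ of $Y_{\omega(z)}$ at $z$. We put these $F_z$ into $\mathcal F$, and continue with the components of the complement in $Z$.

This Noetherian induction terminates, and (i) and (ii) hold.

Let $w\notin W_0$ be a parameter not set aside, so that $Y_w$ is smooth. In each of the finitely many connected components of the affinoid variety $Y_w\cap\psi^{-1}(0)$ which meets $U$, choose a point $z\in U$. It falls under Case (b). Let $B$ be a ball on which these $F_z$ converge, and let $Y'$ be a connected component of $Y_w\cap\psi^{-1}(B)$. It is irreducible.

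If $Y'$ meets $U\cap\psi^{-1}(0)$, it contains a chosen point $z$, so $F_z\circ\psi$ vanishes on $Y'$. Otherwise $\psi(Y'\cap U)$ is closed by (C) and misses the origin. This proves (iii). ∎

**3.4. Corollary.** *Let $\Sigma\subset R^n$ be subanalytic of pure dimension $e$. The points near which $\Sigma$ lies in an analytic set of dimension at most $e$ form a subanalytic set.*

*Proof.* We may assume $e<n$. Apply **(3.3)** to the translates $\Sigma-x$. By purity, the points in question are the regular parameters. They form an open set, which is therefore the complement of $W_0$. ∎

## 4. Separation by Blowing Up

In this section and in **(5.1)**, let $X=R^n$ and let $t$ be the last coordinate. We fix a partition of $\{t\ne0\}$ into two open subanalytic sets $\Sigma_1,\Sigma_2$. Let $S$ be the open set of points at which $\Sigma_1$, and hence $\Sigma_2$, is semianalytic.

**4.1. Definitions.** A tuple $g=(g_0,\dots,g_m)$ of analytic functions on a ball $B$ is *admissible* if one of its entries is a non-zero constant times a power of $t$. It defines a map $[g]\colon B\cap\{t\ne0\}\to\mathbb P^m$. Let $\Gamma_i\subset B\times\mathbb P^m$ be the closure of its graph over $\Sigma_i$, and let $T(g)\subset B$ be the projection of $\Gamma_1\cap\Gamma_2$. This is a closed subanalytic subset of $\{t=0\}$.

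For an affine subspace $\Lambda$, define $T_\Lambda(g)\subset T(g)\cap\Lambda$ in the same way, using $\Sigma_i\cap\Lambda$.

The closure of the whole graph is the blowing up of the ideal generated by $g$. So $T(g)$ depends only on this ideal, and $T_\Lambda(g)$ only on its restriction to $\Lambda$. The *product* $gg'$ is the tuple of all $g_ig'_j$. The Segre embedding shows that $T(gg')\subset T(g)\cap T(g')$, and likewise for $T_\Lambda$.

A tuple has *level $k$ over $g$* if it is $(t^k,P_1,\dots,P_k)$, where the $P_i$ are polynomials of degree at most $k$ in the coordinates and the entries of $g$. Without changing the ideal, we can raise the level and make all coefficients lie in $R$. In the same sense, a product of boundedly many tuples of bounded level has bounded level.

**4.2. Lemma.** *If $T(g)=\emptyset$, then $\Sigma_1$ is globally semianalytic in $B$.*

*Proof.* Work in one standard polydisc of $\mathbb P^m$, and present $\Gamma_1$ by equations $\Phi(p,\nu)=0$ with $\nu\in U$. By (C), there is an $\varepsilon\in|K^*|$ with $|\Phi|\ge\varepsilon$ on $\Gamma_2\times U$. Choose a tuple of polynomials $\Phi'$ with $|\Phi-\Phi'|<\varepsilon$ everywhere.

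The set of $p$ such that $|\Phi'(p,\nu)|<\varepsilon$ for some $\nu\in U$ is semialgebraic by (E). It contains $\Gamma_1$ and misses $\Gamma_2$. Substituting the quotients $g_j/g_l$ and clearing denominators gives a description of $\Sigma_1$. ∎

**4.3. Pairs.** The set $T(g)$ is only subanalytic, but it is governed by a closed analytic set, to which Noetherian arguments apply. We need this with parameters.

Let $G_1,G_2$ be subanalytic subsets of a polydisc, on which a coordinate $t$ does not vanish, and let $v$ be a group of coordinates. Choose presentations $(C_i,U_i)$ with $t\ne0$ on $C_i$. For an admissible tuple $g$ on a ball in this polydisc, let $\tilde C_i(g)$ be the result of applying $\operatorname{cl}_v$ to the graph of $[g]$ over $C_i$. Put

$$Z(g)=\{\,(p,\nu_1,\nu_2)\mid\text{for some }\xi\in\mathbb P^m,\ (p,\nu_i,\xi)\in\tilde C_i(g)\text{ for }i=1,2\,\}.$$

This set has three properties.

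(a) Each fibre of $v$ on $Z(g)$ is closed analytic, by (D) and the Proper Mapping Theorem [**BGR**, 9.6.3].

(b) $Z(gg')\subset Z(g)\cap Z(g')$, by the Segre embedding.

(c) Apply $\operatorname{cl}_v$ to the graphs of $[g]$ over $G_1$ and $G_2$. The resulting sets meet over $p$ if and only if $Z(g)$ meets $\{p\}\times U_1\times U_2$. This follows from (C), since boxes are open and closed.

**4.4. Corollary.** *For each family of admissible tuples there is a number $q$ with the following property. Any non-empty set $\mathcal G$ of members defined on the same ball contains at most $q$ members whose product $g^*$ satisfies $T(g^*)\subset T(g)$ for all $g\in\mathcal G$.*

*Proof.* Use **(4.3)** with $G_i=\Sigma_i$ and $v$ empty. After rescaling the balls, the $Z(g)$ form a subanalytic family of closed analytic subsets of a polydisc. By **(1.4)** and (b), some product of at most $q$ members satisfies $Z(g^*)\subset Z(g)$ for all $g\in\mathcal G$. Now apply (c). ∎

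**4.5. Lemma.** *Let $g$ be admissible on $B$, with $T_\Lambda(g)$ finite, and let $a\in S\cap\Lambda\cap B$. Then $a\notin T_\Lambda(P)$ for some tuple $P$ of finite level over $g$.*

*Proof.* We may assume that $t$ vanishes at $a$ but not on all of $\Lambda$. Choose affine coordinates $y$ on $\Lambda$, centred at $a$, one of which is $t$. Let $\Gamma_i$ now be the closure of the graph of $[g]$ over $\Sigma_i\cap\Lambda$. Over a small ball around $y=0$, the $\Gamma_i$ are semialgebraic by **(2.2)**, and they meet at most over $y=0$.

Work in the standard polydisc of $\mathbb P^m$ with coordinates $\xi_j=g_j/g_l$. Present $\Gamma_1$ by equations $\Phi(y,\xi,\nu)=0$, polynomial in $\xi$ and $\nu\in U$. By (C), there is an $\alpha\geq1$ such that $|\Phi|>|y|^\alpha$ on $\Gamma_2\times U$ for small $y\ne0$. Let $\Phi'$ be the Taylor polynomial of $\Phi$ of degree $\alpha$ in $y$, and put

$$\Theta=\{\,(y,\xi)\mid |\Phi'(y,\xi,\nu)|\le|y|^\alpha\text{ for some }\nu\in U\,\}.$$

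For small $y\ne0$, this set contains $\Gamma_1$ and misses $\Gamma_2$. Moreover, membership of $p=(y,\xi)$ in $\Theta$ is unchanged when $p$ is moved by at most $|t|^{\alpha+1}$. By (E), $\Theta$ is a Boolean combination of inequalities $|f_i|\le|f_j|$ between polynomials. Expand

$$f_i(p+t^{\alpha+1}u)=\sum_\beta f_{i\beta}(p)\,u^\beta .$$

If $u$ has entries in $R$ and general reduction, the norm of this sum is $\max_\beta|f_{i\beta}(p)|$, for all $i$ at once. So membership in $\Theta$ is decided by the inequalities

$$(1)\qquad \max_\beta|f_{i\beta}(p)|\le\max_\beta|f_{j\beta}(p)|.$$

If $f_i\ne0$, some coefficient $f_{i\beta}$ of top degree is a non-zero constant times a power of $t$. Discard the pairs with $f_i=f_j=0$. For the others, the tuple $P^{ij}$ of all $f_{i\beta}$ and $f_{j\beta}$ is admissible, and (1) is an open and closed condition on $[P^{ij}]$.

Substitute $\xi_j=g_j/g_l$ in $P^{ij}$ and clear denominators by a power of $g_l$. Where $[g]$ lies in our polydisc, $|g_l|$ is bounded below by a constant times a power of $|t|$. So we can adjoin a power of $t$ whose ratio to the largest entry tends to zero there as $y\to0$. This gives an admissible tuple, polynomial in $y$ and $g$.

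Let $P$ be the product of $g$ and these tuples, for all $i,j,l$. Suppose that sequences in $\Sigma_1\cap\Lambda$ and $\Sigma_2\cap\Lambda$ tend to $a$, with the same limit of $[P]$. Their images under $[g]$ eventually lie in one standard polydisc, and there they eventually satisfy the same inequalities (1). This contradicts the choice of $\Theta$. ∎

**4.6. Proposition.** *Let $(g_w)$ be a family of admissible tuples. There exist $k_0$ and a closed subanalytic set $N'\subset X\setminus S$ with the following property. If $T_\Lambda(g_w)$ is finite and $a\in(\Lambda\cap B_w)\setminus N'$, then $a\notin T_\Lambda(P)$ for some $P$ of level $k_0$ over $g_w$.*

*Proof.* Parametrize affine subspaces by their equations. Let $v=(w,\Lambda)$ range over the subanalytic set on which $T_\Lambda(g_w)$ is finite. Put

$$G=\{\,(v,a,g_w(a))\mid a\in\Lambda\cap B_w\,\},$$

and let $G_i\subset G$ be the part where $a\in\Sigma_i$. Apply **(4.3)**. A tuple $P$ of level $k$ is now a tuple of polynomials on the ambient polydisc. For $p=(v,a,g_w(a))\in G$, property (c) says that $a\in T_\Lambda(P)$ if and only if $Z(P)$ meets $\{p\}\times U_1\times U_2$.

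Let $E_k$ be the union of the complements of the $Z(P)$, for all $P$ of level at most $k$. This set is constructible. To see it, apply **(2.1)**, with the coefficients of $P$ and the affine coordinates on projective space as polynomial variables, holding $v$ and the coefficients fixed. Then eliminate the polynomial variables by Chevalley's theorem.

Apply **(1.3)** to $\mathcal P=G\times U_1\times U_2$, obtaining $k$ and $\mathcal P_0$. By **(4.5)**, every point of $\mathcal P$ with $a\in S$ lies in some $E_j$. As $S$ is open, $\mathcal P_0$ lies over $X\setminus S$. Let $N'$ be the closure of its image in $X$.

Suppose $a\notin N'$. The fibres $Z(P)_p$, for $P$ of level at most $k$, are closed analytic, and their intersection misses $U_1\times U_2$. By **(1.4)**, boundedly many of them have the same intersection. The product of the corresponding tuples has bounded level, and it has the required property by (b) and (c). ∎

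## 5. The Semianalytic Locus

**5.1. Proposition.** *For each $d$ with $-1\le d\le n-1$, there exist a subanalytic set $N\subset X\setminus S$ and a family $(g_w)$ of admissible tuples, such that $\dim T(g_w)\le d$ for all $w$ and the balls $B_w$ cover $X\setminus N$.*

*Proof.* For $d=n-1$ take $g=(1)$. We pass from $d\ge0$ to $d-1$, enlarging $N$ three times. The idea is to separate $\Sigma_1$ from $\Sigma_2$ on slices transversal to $T(g_w)$, and then to choose the separating tuples as algebraic functions of the slice.

*Step 1. Analytic sets containing $T(g_w)$.* Apply **(3.3)**, with $e=d$, to the sets $T(g_w)-x$, the parameter being $(w,x)$ with $x\in B_w$. If $x\in S$, then $T(g_w)$ is semianalytic at $x$ by **(2.2)**, so the parameter is regular. As $X\setminus S$ is closed, the set $W_0$ lies over it. We add the image of $W_0$ to $N$.

Translating back, we obtain a family $\mathcal F$ with the following property. For $x\in B_w\setminus N$, the set $T(g_w)$ is almost covered at $x$ by finitely many $\mathrm V(F)$, with $F\in\mathcal F$, each of dimension $d$ at $x$.

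*Step 2. The separating tuples on slices.* Take $k_0$ and $N'$ from **(4.6)**, and add $N'$ to $N$.

Consider $w$, a point $x$, a member $F\in\mathcal F$, a ball $B\subset B_w$ around $x$ on which $F$ is defined, and $\ell\in\mathrm{GL}_n(R)$. Write $\ell(a-x)=(b,y)$ with $b\in R^d$. Let $\Lambda_b$ be the affine subspace with given $b$, and put $V_b=\mathrm V(F)\cap B\cap\Lambda_b$. We call $(w,x,F,B,\ell)$ a *datum* if $V_0=\{x\}$. The data form a subanalytic set.

For a datum, $V_b$ tends to $x$ as $b\to0$, by (C). By Weierstrass preparation, the local ring $\mathcal O_x/(F)$ is finite over the ring $K\{b\}$ of convergent series. So $V_b$ is finite for small $b$, and by (B) its cardinality is bounded independently of the datum.

Choose $k$ so that a product of that many tuples of level $k_0$ has level $k$. Identify the tuples of level $k$ over $g_w$, with coefficients in $R$, with the points $P\in R^M$. For each datum put

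$$\mathcal H=\{\,(b,P)\in R^d\times R^M\mid T_{\Lambda_b}(P)\cap V_b=\emptyset\,\}.$$

Since $N'$ is closed, **(4.6)** gives the following.

(1) *If $x\notin N$, if $b$ is small, and if $T(g_w)\cap\Lambda_b$ is finite, then $\mathcal H_b\neq\emptyset$.*

We also claim the following.

(2) *If $x\in S$, then $\mathcal H$ is semialgebraic over $b=0$.*

Indeed, the sets $\{(a,P,[P(a)])\mid a\in\Sigma_i\}$ are then semialgebraic over $x$. Apply **(2.2)**, holding $b$ and $P$ fixed, then intersect and project. This shows that the condition $a\in T_{\Lambda_{b(a)}}(P)$ is semialgebraic over $x$.

By Weierstrass division, the ideal $(F)\subset\mathcal O_x$ is generated by elements of $K\{b\}[y]$, and every element of $\mathcal O_x$ is congruent modulo $(F)$ to one of $K\{b\}[y]$. As $V_b$ tends to $x$, the condition $a\in V_b\cap T_{\Lambda_b}(P)$ is semialgebraic over $b=0$, with $y$ and $P$ as polynomial variables. Eliminating $y$ proves (2).

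*Step 3. Algebraic equations for their coefficients.* Let $I\subset\{1,\dots,M\}$ have $l$ elements, and write $P_I$ for the corresponding coordinates of $P\in R^M$. Let $\mathcal H^I$ be the union of the finite fibres of the projection $\mathcal H\to R^{d+l}$, $(b,P)\mapsto(b,P_I)$. For $j\notin I$, let $\mathcal H^{I,j}$ be the image of $\mathcal H^I$ under $(b,P)\mapsto(b,P_I,P_j)$. Form the cone

$$\mathcal A=\{\,(b,\tau,\tau c,\tau\zeta)\mid \tau\in R,\ (b,c,\zeta)\in\mathcal H^{I,j}\,\}\subset R^{d+l+2}.$$

It has dimension at most $e=d+l+1$. Apply **(3.3)** to these cones, with the datum as parameter.

If $x\in S$, then $\mathcal H^{I,j}$ is semialgebraic over $b=0$, by (2) and (E), and has no interior. So it satisfies a non-zero equation which is polynomial in $(c,\zeta)$. Homogenizing this equation shows that the datum is regular. Hence $W_0$ lies over $X\setminus S$, and we add its image to $N$. We do this for all $I$ and $j$.

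Suppose now $x\notin N$. Then $\mathcal A$ is almost covered by the zero sets of finitely many non-zero functions $F'$ of bounded order, taken from a fixed family. For each $F'$, take its lowest non-zero homogeneous component in the last $l+2$ variables, and set $\tau=1$. This gives a non-zero polynomial $Q(b,c,\zeta)$ in $(c,\zeta)$ of bounded degree. Its coefficients are analytic in $b$ and belong to a fixed family.

Let $b$ be small and let $(b,c,\zeta)\in\mathcal H^{I,j}$. By (B), for $(b,c)$ outside a set of dimension less than $d+l$, the corresponding line of the cone meets the uncovered part of $\mathcal A$ in a finite set. Then some $F'$ has infinitely many zeros on a small disc in this line, so it vanishes on the disc, and $Q(b,c,\zeta)=0$. We have shown the following.

(3) *For small $b$, and $(b,P_I)$ outside a set of dimension less than $d+l$, each coordinate $P_j$, $j\notin I$, of a point $(b,P)\in\mathcal H^I$ is a root of one of these finitely many polynomials $Q(b,P_I,\cdot)$.*

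*Step 4. The new family.* Let $x\notin N$ and choose $w$ with $x\in B_w$. Take the finitely many $F$ given by Step 1. For general $\ell$ and small $B$, each of them yields a datum, and Step 3 attaches finitely many polynomials $Q$ to these data.

Choose a ball $B'\subset B$ around $x$ so small that all these functions converge, all the statements above about small $b$ hold for $b\in b(B')$, and $T(g_w)\cap B'$ has dimension less than $d$ outside the $\mathrm V(F)$.

Let $\mathcal G$ consist of $g_w|_{B'}$ and of all tuples on $B'$ of level $k'$ over a tuple made of $g_w$ and the coefficients of at most $M$ of the $Q$. The constant $k'$ will be specified in Step 5 and does not depend on $x$. Thus $\mathcal G$ lies in a family independent of $x$.

By **(4.4)**, a product $g^*$ of boundedly many members of $\mathcal G$ satisfies $T(g^*)\subset T(g')$ for all $g'\in\mathcal G$. Such products again lie in a fixed family. It remains to show that $\dim T(g^*)<d$; the members of that family with this property will then form the required new family.

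*Step 5. The dimension drops.* Suppose not. Since $T(g^*)\subset T(g_w)$, the set $T(g^*)\cap\mathrm V(F)$ has dimension $d$ for one of our $F$. We use the datum of this $F$. As the $V_b$ are finite, there is a ball $O\subset R^d$ such that

$$(4)\qquad T(g^*)\cap V_b\ne\emptyset\quad\text{for all }b\in O.$$

Shrinking $O$, we may assume that $T(g_w)\cap\Lambda_b$ is finite and $\dim\mathcal H_b=l$ is constant for $b\in O$. By (1), $l\ge0$. By (B), for some $I$ with $l$ elements, the part of $\mathcal H^I$ over $O$ projects onto a set with interior points in $R^{d+l}$.

By (3), we can choose polynomials $Q_j$, for $j\notin I$, from our finite list, so that the following condition holds for all $(b,c)$ in a non-empty open subset of $O\times R^l$:

(5) *there is a $P\in\mathcal H_b$ with $P_I=c$ and $Q_j(b,c,P_j)=0$ for all $j\notin I$.*

Pick a point of this open set at which no $Q_j(b,c,\cdot)$ is the zero polynomial. Fix its $c$, and shrink $O$ so that (5) holds for all $b\in O$.

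Let $L$ be the fraction field of $\mathcal O(b(B'))$, and let $q_j\in L[\zeta_j]$ be the squarefree part of $Q_j(b,c,\zeta_j)$. The algebra

$$\mathcal E=L[\zeta_j:j\notin I]/(q_j:j\notin I)$$

is étale, of bounded degree $D$. Consider the tuple of level $k$ over $g_w$ whose coefficients are $c$ and the $\zeta_j$. Let $A_0,\dots,A_k$ be the matrices of multiplication by its entries, in the monomial basis of $\mathcal E$.

Let $g'$ consist of $t^{kD}$ and the $D\times D$ minors of $(A_0|\cdots|A_k)$, the minors being multiplied by a common denominator depending only on $b$. Euclid's algorithm and the formation of these minors take a bounded number of operations on the coefficients of the $Q_j$. So, for a constant $k'$ depending only on the bounds already found, $g'$ generates the same ideal as a member of $\mathcal G$.

For $b$ outside a proper analytic subset, $\mathcal E$ specializes to $K^D$ and the matrices become simultaneously diagonal. On $\Lambda_b\cap B'$, the minors then generate the product of the ideals of $D$ tuples of level $k$, one for each choice of roots of the $Q_j(b,c,\cdot)$. This product contains $t^{kD}$, so it is the ideal generated by $g'$. If $b\in O$, then by (5) one of its factors comes from a point of $\mathcal H_b$. Hence $T_{\Lambda_b}(g')\cap V_b=\emptyset$.

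By **(1.2)**, we have $T(g')\cap\Lambda_b=T_{\Lambda_b}(g')$ for $b$ outside a set of dimension less than $d$. So $T(g')\cap V_b=\emptyset$ for some $b\in O$. As $T(g^*)\subset T(g')$, this contradicts (4). ∎

**5.2. Theorem.** *Let $\Sigma$ be a subanalytic subset of a rigid analytic variety. Then $N(\Sigma)$ is subanalytic. If the variety is $R^n$, there exist $\kappa>0$ and $\alpha$ such that, for each $x\notin N(\Sigma)$, the set $\Sigma$ is globally semianalytic in every ball around $x$ of radius at most $\kappa\,d(x,N(\Sigma))^\alpha$.*

*Proof.* Passing to an affinoid covering and a closed immersion, we may assume $\Sigma\subset R^n$. Put $\Sigma^0=\Sigma$, and define

$$\Omega_i=\operatorname{cl}(\Sigma^i),\qquad \Sigma^{i+1}=\Omega_i\setminus\Sigma^i.$$

By (B) these sets are eventually empty, and $\Sigma=\Omega_0\setminus(\Omega_1\setminus(\Omega_2\setminus\cdots))$. By **(2.2)**, we have $N(\Sigma)=\bigcup_iN(\Omega_i)$.

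Apply **(5.1)**, with $d=-1$, to the tube $\Omega_i^+$ and its complement in $\{t\ne0\}$. By **(4.2)**, the tube is globally semianalytic in each ball of the resulting family. So the subanalytic set $N$ of **(5.1)** is exactly $N(\Omega_i^+)$. By **(2.3)**, $N(\Omega_i)$ is its trace on $t=0$. Hence $N(\Sigma)$ is subanalytic.

Call a ball $B\subset R^n$ *good* if, for every $i$, the set $B\times\{0\}$ lies in a ball of the $i$-th family. By **(2.3)**, $\Sigma$ is globally semianalytic in each good ball. Let $\rho(x)$ be the supremum of the radii of the good balls containing $x$, and $\rho(x)=0$ if there is none.

The function $\rho$ is subanalytic and vanishes exactly on $N(\Sigma)$. It is locally constant elsewhere, and $\rho(x)\le d(x,N(\Sigma))$, so it is continuous. Now (C) gives the estimate. ∎

**5.3. Proposition.** *If $N(\Sigma)$ is non-empty, then $\dim N(\Sigma)\le\dim\Sigma-2$.*

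*Proof.* Using the sets $\Omega_i$ above, we may assume that $\Sigma\subset R^n$ is closed. By **(1.1)** and resolution, we may further assume that $\Sigma=\psi(U)$, where $Y$ is a smooth connected affinoid variety, $U\subset Y$ is the non-empty preimage of a box, and $\psi$ is analytic. Let $r=\dim\Sigma$ be the generic rank of $\psi$, and put $m=\dim Y-r$.

The set $Y^+$ of points where the fibre of $\psi$ has local dimension greater than $m$ has dimension less than $\dim Y$. By (B), its image is empty or has dimension at most $r-2$. We show that $\Sigma$ is analytic near any $x\notin\psi(Y^+)$.

Let $z\in U$ lie over $x$. Choose functions $u=(u_1,\dots,u_m)$ vanishing at $z$ such that $(\psi,u)$ is finite at $z$. It maps the germ of $Y$ onto an analytic germ $V'$.

At a general point near $z$, the map $du$ is an isomorphism on $\ker d\psi$. So the ideal of $V'$ is stable under the $\partial/\partial u_i$. In characteristic zero it is therefore generated by functions independent of $u$. Thus $V'=V_z\times(R^m,0)$ for an analytic germ $V_z$ at $x$, and $\psi$ maps the germ of $Y$ at $z$ onto $V_z$.

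In particular $V_z\subset\Sigma$ near $x$. The argument at the end of **(3.3)** shows that finitely many of the $V_z$ cover $\Sigma$ near $x$. ∎
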